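\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\| #1\right\|}

\begin{document}
\title[A short proof of quantitative unique continuation]{A short proof of quantitative unique continuation for Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J10, 35B60, 35A02}
\keywords{Carleman estimates, unique continuation, singular potentials, vanishing order}

\begin{abstract}
We give a short, self-contained proof of Davey's bound for the order of vanishing of solutions to $\Delta u+Vu=0$, where $V\in L^t$, $t>\frac n2$, and $n\ge3$.
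The proof rests on one Carleman estimate, which controls a function on each sphere separately and is obtained from an explicit Green's function by H\"older's inequality.
A single application of this estimate gives the theorem for every $t$.
The resulting exponent equals Davey's for $t\ge n$ and is smaller for $t<n$.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the rate at which a solution of
\begin{equation}
\Delta u+Vu=0
\label{eq}
\end{equation}
can vanish at a point of $\R^n$, where $n\ge3$ and $V\in L^t$ for some $t\in(\frac n2,\infty]$.
Both $u$ and $V$ may be complex-valued.
Our aim is a short proof of the order of vanishing estimate of Davey \cite[Theorem 1]{Dav20}.

Jerison and Kenig \cite{JK85} showed that a nontrivial solution cannot vanish to infinite order, even when $t=\frac n2$.
The quantitative problem is to bound the order for a normalized solution in terms of an upper bound $M\ge1$ for $\norm{V}_{L^t}$.
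For $t=\infty$, the work of Bourgain and Kenig \cite{BK05} gives the order $CM^{2/3}$.
After rescaling, this limits the decay at infinity in Landis' problem, and the resulting rate matches Meshkov's examples \cite{Mes92} up to a logarithm.
Davey and Zhu \cite{DZ19} treated $t>\frac{4n^2}{7n+2}$.
Davey \cite{Dav20} then reached the full range, obtaining $CM^{\mu_0}$ for $t>n$ and $C_\eps M^{\mu_0+\eps}$ for $t\le n$, where
\[
\mu_0=\begin{cases}
\frac{4t}{6t-3n+2} & t\in(n,\infty],\\[2pt]
\frac{4nt}{(2t-n)(3n+2)} & t\in(\frac n2,n].
\end{cases}
\]
That proof interpolates between two Carleman estimates.
One is imported from \cite{DZ19}, and the other is proved by treating three frequency ranges with repeated use of Young's inequality.
A three-ball inequality and a propagation of smallness argument complete it.

The exponent $\mu_0$, without the $\eps$, has since been obtained in three-domain inequalities at a fixed scale for more general equations and geometries \cite{DET24,CET24,LT26}.
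Malinnikova and Zhu \cite{MZ26} recently proved doubling inequalities at all scales by means of a power weight Carleman estimate and an $L^2$ Carleman estimate.
Their exponent is larger than $\mu_0$ for every finite $t$.

We write $B_r(x)$ for the open ball of radius $r$ about $x$, and $B_r=B_r(0)$.
By a solution we mean a bounded function that satisfies \eqref{eq} in the sense of distributions.
Solutions are continuous by Lemma \ref{reg} below.

\begin{theorem}
\label{main}
Let $n\ge3$, $t\in(\frac n2,\infty]$, and $\eps>0$, and set
\[
\mu=\begin{cases}
\frac{4t}{6t-3n+2} & t\in(\frac{n+2}2,\infty],\\[2pt]
\frac{t}{2t-n}+\eps & t\in(\frac n2,\frac{n+2}2].
\end{cases}
\]
Suppose that $\norm{V}_{L^t(B_6)}\le M$ with $M\ge1$, and that $u$ is a solution of \eqref{eq} in $B_6$ with
\[
\norm{u}_{L^\infty(B_6)}\le\hat C,\qquad \norm{u}_{L^\infty(B_1)}\ge1 .
\]
Then for all $x_0\in B_1$ and $r\in(0,\frac12]$,
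\[
\norm{u}_{L^\infty(B_r(x_0))}\ge r^{CM^\mu},
\]
where $C=C(n,t,\hat C,\eps)$.
\end{theorem}

Expressions in $t$ are read as limits when $t=\infty$.
The scaling argument of \cite{BK05} turns Theorem \ref{main} into an estimate at infinity.

\begin{theorem}
\label{landis}
Let $n,t,\mu$ be as above and put $\Pi=(2-\frac nt)\mu$.
Suppose that $\norm{V}_{L^t(\R^n)}\le A_0$, and that $u$ solves \eqref{eq} in $\R^n$ with $\norm{u}_{L^\infty(\R^n)}\le\hat C$ and $|u(0)|\ge1$.
Then whenever $|x_0|=R\ge2$,
\[
\norm{u}_{L^\infty(B_1(x_0))}\ge\exp\left(-CR^\Pi\log R\right),
\]
where $C=C(n,t,A_0,\hat C,\eps)$.
\end{theorem}

\begin{remark}
These results contain Theorems 1 and 2 of \cite{Dav20}, even with the $\eps$ of that paper removed.
Indeed, $\mu=\mu_0$ for $t\ge n$.
For $\frac{n+2}2<t<n$, the inequality $\mu<\mu_0$ reduces to $t<n$.
For $t\le\frac{n+2}2$, it holds for small $\eps$ because $4n>3n+2$.
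We make no claim that $\mu$ is optimal for finite $t$, and we do not treat the drift terms of \cite[Theorem 3]{Dav20}.
\end{remark}

\begin{remark}
In \cite[Theorem 1]{Dav20}, the bound on $V$ is printed with the ball $B_{R_0}$.
We read this as $B_{10}$, the ball on which the equation is posed and on which the bound is checked when that theorem is applied there.
\end{remark}

\begin{proof}[Proof of Theorem \ref{landis}]
The function $u(x_0+Rx)$ solves \eqref{eq} with a potential whose $L^t$-norm is at most $M=(1+A_0)R^{2-n/t}$.
It is continuous and has modulus at least $1$ at $-x_0/R\in\partial B_1$.
Apply Theorem \ref{main} to it at the origin with $r=1/R$.
\end{proof}

The simplification comes from the choice of norms.
The left side of our Carleman estimate is a supremum over spheres, so it suffices to work on one fixed sphere.
There we can use the Green's function of the power weight that is tangent to our weight, and the radial integration needs only H\"older's inequality.
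One Carleman estimate then serves for all $t$, and no three-ball inequality or chain of balls is needed.

Section \ref{CE} states this estimate and absorbs the potential.
Section \ref{OV} deduces Theorem \ref{main}, and Section \ref{PC} proves the estimate.
The only results we use without proof are basic facts on harmonic functions and spherical harmonics, and the interpolation theorems of Riesz--Thorin and Stein.
All of these are in \cite{SW71}.

\section{Carleman estimates}
\label{CE}

Define $\delta\in(0,1]$ and $p\le2\le q$ by
\[
\delta=1-\frac n{2t},\qquad \frac1p=\frac12+\frac1{2t},\qquad \frac1q=\frac12-\frac1{2t}.
\]
Fix a number $\nu$ with
\begin{equation}
0\le\nu\le\frac1t,\quad \nu<\delta,\qquad\text{and set}\quad \beta=\frac{3\delta+\nu}2 .
\label{nu}
\end{equation}
If $t>\frac{n+2}2$, we may take $\nu=\frac1t$, which gives $\frac1\beta=\mu$.
If $t\le\frac{n+2}2$, every $\nu\in[0,\delta)$ is allowed, and $\frac1\beta\to\frac t{2t-n}$ as $\nu\to\delta$.
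In either case we can choose $\nu$ so that $\frac1\beta\le\mu$.
Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $n$, $t$, and $\nu$.

Let $S=S^{n-1}$ carry its surface measure, and let $\norm{\cdot}_p$ denote the norm of $L^p(S)$.
For a function $f$ on $B_5$, write $f_\rho(\omega)=f(\rho\omega)$ and
\[
\norm{f}_X=\sup_{0<\rho<5}\norm{f_\rho}_q,\qquad
\norm{f}_Y=\Big\|\,\norm{f_\rho}_p\Big\|_{L^t((0,5),\,\rho^{n-1}d\rho)} .
\]
Since $\frac1p=\frac1t+\frac1q$ and $p\le t$, H\"older's inequality on each sphere gives
\begin{equation}
\norm{Vf}_Y\le\norm{V}_{L^t(B_5)}\norm{f}_X,\qquad \norm{f}_Y\le C\norm{f}_{L^t(B_5)} .
\label{holder}
\end{equation}
Our weight is
\[
\phi(\rho)=6\log\rho-\rho ,
\]
which is increasing on $(0,5]$.
We also regard it as a radial function on $B_5\setminus\{0\}$.

\begin{theorem}
\label{carl}
There is a constant $C_0=C_0(n,t,\nu)\ge1$ with the following property.
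If $U$ is continuous, has compact support in $B_5\setminus\{0\}$, and satisfies $\Delta U\in L^t$, then for all $\tau\ge1$,
\[
\tau^\beta\,\big\|e^{-\tau\phi}U\big\|_X\le C_0\,\big\|e^{-\tau\phi}\Delta U\big\|_Y .
\]
\end{theorem}

Carleman estimates with different radial and angular norms go back at least to \cite{ABG81}, and weights of the form $\log\rho-\rho^{a}$ appear in \cite{Bak12}.
With the present norms, the potential is absorbed at once.

\begin{corollary}
\label{carlV}
Let $\norm{V}_{L^t(B_5)}\le M$ with $M\ge1$, and let $\tau\ge(2C_0M)^{1/\beta}$.
For $U$ as in Theorem \ref{carl},
\[
M\big\|e^{-\tau\phi}U\big\|_X\le\big\|e^{-\tau\phi}(\Delta U+VU)\big\|_Y .
\]
\end{corollary}

\begin{proof}
By Theorem \ref{carl} and \eqref{holder},
\[
2M\big\|e^{-\tau\phi}U\big\|_X\le\big\|e^{-\tau\phi}\Delta U\big\|_Y\le\big\|e^{-\tau\phi}(\Delta U+VU)\big\|_Y+M\big\|e^{-\tau\phi}U\big\|_X .
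\]
The last term is finite, so it may be subtracted.
\end{proof}

\section{Order of vanishing}
\label{OV}

We first record a standard interior estimate.

\begin{lemma}
\label{reg}
Let $0<\rho\le5$, and let $u$ solve \eqref{eq} in $B_\rho$, where $\norm{V}_{L^t(B_\rho)}\le M$ and $M\ge1$.
Then
\[
\rho\norm{\nabla u}_{L^t(B_{4\rho/5})}+\rho^\delta\sup_{x\ne x'\in B_{4\rho/5}}\frac{|u(x)-u(x')|}{|x-x'|^\delta}\le CM\norm{u}_{L^\infty(B_\rho)} .
\]
\end{lemma}

\begin{proof}
By scaling we may assume that $\rho=1$.
Let $\Gamma$ be the fundamental solution of $\Delta$, let $g=-Vu\mathbf 1_{B_1}$, and let $t'$ be the exponent conjugate to $t$.
We have $\norm{g}_{L^t}\le M\norm{u}_{L^\infty(B_1)}$.
Also $\nabla\Gamma\in L^1_{\rm loc}$, and
\[
|\Gamma(x)-\Gamma(x')|\le C|x-x'|^\delta\big(|x|^{2-n-\delta}+|x'|^{2-n-\delta}\big).
\]
Both $\Gamma$ and $|x|^{2-n-\delta}$ lie in $L^{t'}_{\rm loc}$, because $\delta<2-\frac nt$.
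Young's and H\"older's inequalities therefore give the stated bound for $\Gamma*g$, along with $|\Gamma*g|\le C\norm{g}_{L^t}$ in $B_1$.
The difference $u-\Gamma*g$ is harmonic in $B_1$ and bounded by $CM\norm{u}_{L^\infty(B_1)}$, so it obeys the stated bound too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In this proof, $c$ and $C$ may also depend on $\hat C$.
Translate $x_0$ to the origin.
Then $|u|\le\hat C$ in $B_5$, and there is a point $x_1$ with $\rho_1:=|x_1|\le2$ and $|u(x_1)|\ge1$.
Put $m=\norm{u}_{L^\infty(B_r)}$.
If $\rho_1\le r$, then $m\ge1$ and we are done, so assume that $\rho_1>r$.
By Lemma \ref{reg} with $\rho=5$, we have $|u_{\rho_1}|\ge\frac12$ on a cap of radius $cM^{-1/\delta}$ in $S$.
Hence
\begin{equation}
\norm{u_{\rho_1}}_q\ge cM^{-n/\delta}.
\label{lower}
\end{equation}

Let $\chi$ be a smooth cutoff that is supported in $\{\frac r4\le|x|\le4\}$ and equals $1$ on $\{\frac r2\le|x|\le3\}$.
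We choose it so that, for $j=1,2$, $|\nabla^j\chi|\le Cr^{-j}$ in $B_{r/2}$ and $|\nabla^j\chi|\le C$ elsewhere.
For $U=\chi u$, the function
\[
f:=\Delta U+VU=2\nabla\chi\cdot\nabla u+u\Delta\chi
\]
is supported in the two annuli where $\chi$ is not constant.
Lemma \ref{reg}, with $\rho=r$ and with $\rho=5$, gives
\[
\norm{f}_{L^t(B_{r/2})}\le CMr^{-2}m,\qquad \norm{f}_{L^t(B_4\setminus B_3)}\le CM .
\]

Take $\tau=C_1M^{1/\beta}$, where $C_1\ge(2C_0)^{1/\beta}$ will be fixed shortly.
Since $\phi$ is increasing, \eqref{lower}, Corollary \ref{carlV}, and \eqref{holder} yield
\[
cM^{-n/\delta}e^{-\tau\phi(2)}\le\big\|e^{-\tau\phi}U\big\|_X\le C\left(r^{-2}e^{-\tau\phi(r/4)}m+e^{-\tau\phi(3)}\right).
\]
Now $\phi(3)-\phi(2)\ge1$ and $\phi(2)-\phi(\frac r4)\le6\log\frac8r-1$.
Therefore
\[
c\,e^{\tau}M^{-n/\delta}\le r^{-2}(8/r)^{6\tau}m+1,
\]
with $c$ independent of $C_1$.
Because $e^\tau\ge e^{C_1}M^{C_1/\beta}$, we can fix $C_1$ so that the left side is at least $2$ for every $M\ge1$.
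As $r\le\frac12$ and $\tau\ge1$, it follows that
\[
m\ge r^2(r/8)^{6\tau}\ge r^{26\tau}\ge r^{26C_1M^\mu}. \qedhere
\]
\end{proof}

\section{Proof of the Carleman estimate}
\label{PC}

We separate variables and use Sogge's estimate for spherical harmonics, as Jerison did in \cite{Jer86} and as was done later in \cite{Reg99,DZ19,Dav20}.
The idea of replacing a convex weight, at each point, by the power weight tangent to it is Wolff's osculation argument \cite{Wol90}; see also \cite[Section 4]{Shi24}.
It also underlies the treatment of the low frequencies in \cite{DZ19,Dav20}.

Let $P_k$ be the orthogonal projection of $L^2(S)$ onto the spherical harmonics of degree $k$.
We write $\norm{\cdot}_{a\to b}$ for the operator norm from $L^a(S)$ to $L^b(S)$.
The first lemma is due to Sogge \cite{Sog86}, and a reader who knows it may skip its proof.
To keep the article self-contained, we derive it from the Poisson kernel.
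The method is the one Stein used for the endpoint of the Tomas--Stein theorem, and we claim no novelty for it.

\begin{lemma}[Sogge]
\label{sogge}
For all $k\ge0$, we have $\norm{P_k}_{\frac{2n}{n+2}\to\frac{2n}{n-2}}\le C(k+1)^{1-\frac2n}$.
\end{lemma}

\begin{proof}
For $\omega,\omega'\in S$, write $\omega\cdot\omega'=\cos\psi$.
For $|w|<1$, define with principal branches
\[
H_\zeta(w)=|S|^{-1}(1-w^2)^\zeta(1-we^{i\psi})^{-n/2}(1-we^{-i\psi})^{-n/2}.
\]
Let $T_\zeta$ be the operator whose kernel is the coefficient of $w^k$ in $H_\zeta$.
Since $H_1$ is the Poisson kernel of the ball, $T_1=P_k$ \cite[Chapter IV, \S2]{SW71}.
Expanding the first factor in $H_\zeta=(1-w^2)^{\zeta-1}H_1$ gives
\[
T_\zeta=\sum_{0\le j\le k/2}b_j(\zeta)P_{k-2j},\qquad b_j(\zeta)=\prod_{l=1}^j\Big(1-\frac\zeta l\Big).
\]

If $\zeta=i\eta$ with $\eta$ real, then $|b_j|^2\le\prod_{l\ge1}(1+\eta^2/l^2)\le e^{\pi|\eta|}$.
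By orthogonality, $\norm{T_\zeta}_{2\to2}\le e^{\pi|\eta|/2}$.

If $\zeta=\frac n2+i\eta$, then the identity
\[
\frac{1-w^2}{(1-we^{i\psi})(1-we^{-i\psi})}=\frac1{1-we^{i\psi}}+\frac{we^{-i\psi}}{1-we^{-i\psi}}
\]
shows that $|H_\zeta(w)|\le Ce^{\pi|\eta|/2}\sum_\pm|1-we^{\pm i\psi}|^{-n/2}$.
Cauchy's estimate on the circle $|w|=1-\frac1{k+2}$ bounds the kernel of $T_\zeta$.
Since $n>2$, we obtain
\[
\norm{T_\zeta}_{1\to\infty}\le Ce^{\pi|\eta|/2}\int_{-\pi}^{\pi}\Big(\frac1{k+2}+|\sigma|\Big)^{-n/2}d\sigma\le Ce^{\pi|\eta|/2}(k+1)^{\frac n2-1}.
\]

The family $e^{\zeta^2}T_\zeta$ is analytic and bounded in the strip $0\le\operatorname{Re}\zeta\le\frac n2$.
Its $2\to2$ norm on the left edge is at most $C$, and its $1\to\infty$ norm on the right edge is at most $C(k+1)^{n/2-1}$.
Stein's interpolation theorem \cite[Chapter V, \S4]{SW71}, applied at $\zeta=1$ with interpolation parameter $\frac2n$, gives the lemma.
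\end{proof}

In the coordinates $x=e^s\omega$, the operator $e^{2s}\Delta$ acts on spherical harmonics of degree $k$ as
\[
L_k=(\partial_s-k)(\partial_s+k^*),\qquad k^*=k+n-2 .
\]
Given a real number $N\ge1$, we choose the following fundamental solution of $L_k$:
\[
E_k(z)=\frac1{k+k^*}\begin{cases}
(e^{kz}-e^{-k^*z})\mathbf 1_{z>0} & k\le N,\\[2pt]
-e^{kz}\mathbf 1_{z\le0}-e^{-k^*z}\mathbf 1_{z>0} & k>N.
\end{cases}
\]
Each of these is continuous, solves $L_kE_k=0$ away from $0$, and has a derivative that jumps by $1$ at $0$.
The Green's function for the weight $|x|^{-N}$, truncated at degree $\ell$, is
\[
K_\ell(z)=\sum_{k=0}^{\ell}c_k(z)P_k,\qquad c_k(z)=e^{-Nz}E_k(z).
\]

\begin{lemma}
\label{green}
Let $\gamma=\frac{n-2}{2t}+\nu$.
For all $N\ge1$, $\ell\ge0$, and $z\ne0$,
\[
\norm{K_\ell(z)}_{p\to q}\le CN^{-\delta-\nu}\left(1+|z|^{-\gamma}\right).
\]
\end{lemma}

\begin{proof}
We claim that
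\begin{equation}
|c_k(z)|\le\frac2{N+k}\,e^{-|k-N||z|/2}.
\label{ck}
\end{equation}
For $k>N$, this is clear from the formula.
For $k\le N$, only $z>0$ matters, and then $|c_k(z)|\le e^{-(N-k)z}\min\{z,\frac1{k+k^*}\}$.
Writing $N+k=(N-k)+2k$, we get
\[
(N+k)|c_k(z)|\le\big((N-k)z+1\big)e^{-(N-k)z}\le2e^{-(N-k)z/2},
\]
which proves the claim.
In particular, $\norm{K_\ell(z)}_{2\to2}\le2/N$.

Put $\theta=\frac n{2t}=1-\delta$.
By \eqref{nu}, we can write $\nu=\theta a$ with $0\le a\le\frac2n$.
Since $N+k$ is at least $N$ and at least $\frac12(1+|k-N|)$, Lemma \ref{sogge} and \eqref{ck} give
\begin{align*}
\norm{K_\ell(z)}_{\frac{2n}{n+2}\to\frac{2n}{n-2}}
&\le C\sum_{k\ge0}(N+k)^{-\frac2n}e^{-|k-N||z|/2}\\
&\le CN^{-a}\sum_{j\ge0}(1+j)^{a-\frac2n}e^{-j|z|/2}
\le CN^{-a}\Big(1+|z|^{-(1+a-\frac2n)}\Big).
\end{align*}
The last step is comparison with an integral, using $-1<a-\frac2n\le0$.
We have $\frac1p=\frac12+\frac\theta n$, $\frac1q=\frac12-\frac\theta n$, and $\theta(1+a-\frac2n)=\gamma$.
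The Riesz--Thorin theorem with parameter $\theta$ therefore completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{carl}]
Let $v(s)=U_{e^s}$ and $F(s)=e^{2s}(\Delta U)_{e^s}$.
Then $L_kP_kv=P_kF$ in the sense of distributions on $\R$, and $P_kv$ has compact support.
Hence $P_kv=E_k*P_kF$ for every choice of $N$.
This holds pointwise, since both sides are continuous.

Fix $s<\log5$ and choose $N=\tau(6-e^s)$, the derivative of $\tau\phi(e^s)$ with respect to $s$.
Note that $N\ge\tau$.
With $z=s-y$, a direct computation gives
\[
\tau\phi(e^y)-\tau\phi(e^s)=-Nz-\tau e^yD(z),
\]
where
\[
D(z)=1-e^z+ze^z=\int_0^z\sigma e^\sigma\,d\sigma\ge c\min\{1,z^2\}.
\]
Consequently,
\[
e^{-\tau\phi(e^s)}\sum_{k=0}^\ell P_kv(s)=\int_{-\infty}^{\log5}e^{-\tau e^yD(z)}\,K_\ell(z)\big[e^{-\tau\phi(e^y)}F(y)\big]\,dy .
\]
As $2\delta=2-\frac nt$, we can write $\|e^{-\tau\phi(e^y)}F(y)\|_p=e^{2\delta y}G(y)$, where $\norm{G}_{L^t(dy)}=\|e^{-\tau\phi}\Delta U\|_Y$.
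Take the $L^q(S)$-norm in the last display, and apply Lemma \ref{green} and then H\"older's inequality in $y$.
The resulting bound does not depend on $\ell$, and the partial sums converge to $v(s)$ in $L^2(S)$.
By Fatou's lemma,
\begin{equation}
e^{-\tau\phi(e^s)}\norm{v(s)}_q\le C\tau^{-\delta-\nu}\norm{J}_{L^{t'}(-\infty,\log5)}\big\|e^{-\tau\phi}\Delta U\big\|_Y,
\label{last}
\end{equation}
where $J(y)=(1+|z|^{-\gamma})\,e^{2\delta y}e^{-\tau e^yD(z)}$.

It remains to estimate $J$.
Since $e^{-x}\le(1+x)^{-\delta}$ for $x\ge0$, and $e^y\le5$,
\[
e^{\delta y}e^{-\tau e^yD(z)}\le\big(e^{-y}+\tau D(z)\big)^{-\delta}\le C\big(1+\tau\min\{1,z^2\}\big)^{-\delta}.
\]
Treating $|z|\ge1$ and $|z|\le1$ in turn, we find that
\[
J(y)\le C\tau^{-\delta}e^{\delta y}+C|z|^{-\gamma}(1+\tau z^2)^{-\delta}.
\]
The first term has $L^{t'}$-norm at most $C\tau^{-\delta}$.
For the second, note that $\frac1{t'}-\gamma=\delta-\nu$, so that $\gamma<\frac1{t'}<\gamma+2\delta$ by \eqref{nu}.
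This term therefore lies in $L^{t'}(\R)$, and the substitution $z\mapsto\tau^{-1/2}z$ shows that its norm is $C\tau^{-(\delta-\nu)/2}$.
Thus $\norm{J}_{L^{t'}}\le C\tau^{-(\delta-\nu)/2}$, uniformly in $s$.
Since $\delta+\nu+\frac{\delta-\nu}2=\beta$, taking the supremum over $s$ in \eqref{last} proves the theorem.
\end{proof}

\end{document}
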